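\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[The $p$-Laplace Green function at its pole]{The $p$-Laplace Green function at its pole: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Angeloni and Esposito on the Green function of $u\mapsto-\Delta_p u-\lambda|u|^{p-2}u$ in a bounded domain of $\R^N$, with $\lambda<\lambda_1$. The H\"older continuity of the regular part at the pole follows from two radial barriers and the classical linear Harnack inequality on an annulus. The proof covers every $1<p\leq N$, gives uniqueness with no extra integrability assumption, and for $\lambda\neq0$ reaches the optimal range $N<p^2$.
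\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$ be a bounded domain, $N\geq2$, $x_0\in\Omega$ and $1<p\leq N$. Write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and let $\lambda_1>0$ be the infimum of $\int_\Omega|\nabla u|^p/\int_\Omega|u|^p$ over $W_0^{1,p}(\Omega)\setminus\{0\}$. For $\lambda<\lambda_1$, a Green function with pole $x_0$ is a solution of
\begin{equation}\label{green}
\begin{cases}
-\Delta_pG-\lambda G^{p-1}=\delta_{x_0}\qquad&\text{in }\Omega\\
G\geq0&\text{in }\Omega\\
G=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $G\in W^{1,p}_{\rm loc}(\Omega\setminus\{x_0\})$, both $G^{p-1}$ and $|\nabla G|^{p-1}$ are integrable, and the equation holds in the sense of distributions. The boundary condition means that $\zeta G\in W_0^{1,p}(\Omega)$ for a smooth cut-off function $\zeta$ which vanishes near $x_0$ and equals $1$ outside a compact subset of $\Omega$. No regularity of $\partial\Omega$ is assumed. The \emph{regular part} of $G$ is its difference with the fundamental solution
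$$\Gamma(x)=(N\omega_N)^{-\frac1{p-1}}\begin{cases}\frac1m|x-x_0|^{-m}&\text{if }p<N\\ -\log|x-x_0|&\text{if }p=N,\end{cases}\qquad m=\frac{N-p}{p-1},$$
where $\omega_N$ is the volume of the unit ball.

\medskip\noindent Serrin \cite{serrin,serrin65} showed that $G$ is comparable to $\Gamma$ near the pole. For $\lambda=0$, Kichenassamy and V\'eron \cite{KV} proved that $G$ is unique and that $G-\Gamma$ is bounded, and indeed continuous, at $x_0$. H\"older continuity is due to Angeloni and Esposito \cite{AE}, who also treated $\lambda\neq0$. They run Moser's iteration for the difference of the equations of $G$ and $\Gamma$ on balls containing the pole, which calls for weighted Sobolev inequalities and a John--Nirenberg estimate adapted to the singularity. Existence is obtained there from the theory of $L^1$ data, and uniqueness from the second variation of a convex functional. For $\lambda=0$ and $p<N$, Agostiniani and Borghini \cite{AB} have since estimated the first two derivatives of $G-\Gamma$, taking the H\"older bound of \cite{AE} as their starting point.

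\medskip\noindent Our purpose is to prove the two main theorems of \cite{AE} by a shorter route. The first one concerns $\lambda=0$.
\begin{theorem}\label{th0}
Let $1<p\leq N$ and $\lambda=0$. Problem \eqref{green} has exactly one solution $G_0$. Its regular part $H_0=G_0-\Gamma$ is H\"older continuous at $x_0$, and $\nabla H_0\in L^{\bar q}(\Omega)$ with $\bar q=\frac{N(p-1)}{N-1}$.
\end{theorem}
The second one comes out in a stronger form.
\begin{theorem}\label{th1}
Let $1<p\leq N$, $\lambda<\lambda_1$ and $\lambda\neq0$. Problem \eqref{green} has exactly one solution $G_\lambda$, and $H_\lambda=G_\lambda-\Gamma$ satisfies $\nabla H_\lambda\in L^{\bar q}(\Omega)$. If $N<p^2$, then $H_\lambda$ is H\"older continuous at $x_0$.
\end{theorem}
\noindent In \cite[Theorem 1.2]{AE} it is assumed that $p\geq2$, uniqueness is stated among the solutions with $\nabla H_\lambda\in L^{\bar q}(\Omega)$, and H\"older continuity requires $p>\frac N2$. Since $p\geq2$ and $p>\frac N2$ give $p^2\geq2p>N$, that result is contained in Theorem \ref{th1}. The condition $N<p^2$ is optimal, see Remark \ref{sharp}.

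\medskip\noindent Both theorems are deduced from one local statement.
\begin{theorem}\label{local}
Let $1<p\leq N$ and $\lambda\in\R$. Let $G$ be a positive solution of $-\Delta_pG=\lambda G^{p-1}$ in a punctured neighbourhood of $x_0$, whose singularity is not removable. Then there are $t,\gamma>0$ such that $H=G-t\Gamma$ satisfies
\begin{equation}\label{expansion}
H=o(\Gamma),\qquad|\nabla H|=O\big(|x-x_0|^\gamma|\nabla\Gamma|\big)\qquad\text{as }x\to x_0,
\end{equation}
and $-\Delta_pG-\lambda G^{p-1}=t^{p-1}\delta_{x_0}$ near $x_0$. If $\lambda=0$ or $N<p^2$, then $H$ has a finite limit $H(x_0)$ at $x_0$, and $|H(x)-H(x_0)|=O(|x-x_0|^\alpha)$ for some $\alpha\in(0,1)$.
\end{theorem}
\noindent The idea is to make no estimate across the pole other than a comparison. Suppose $\lambda=0$. Comparison with multiples of $\Gamma$ shows that $H$ oscillates no more in $B_r(x_0)$ than on $\partial B_r(x_0)$. In an annulus around this sphere $\nabla\Gamma$ does not vanish, so $H$ solves a linear equation which is uniformly elliptic, independently of $r$. The sphere is connected, so the Harnack inequality bounds the oscillation on it by a fixed fraction of the oscillation in $B_{2r}(x_0)$. This is H\"older continuity. When $\lambda\neq0$, it is enough to correct the flux of $\Gamma$ by a power of the radius.

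\medskip\noindent Most of the ingredients have a history. The blow-up which identifies $t$, and the comparison with multiples of $\Gamma$, come from \cite{KV}; see \cite{Gar} for a recent version in Carnot groups. Corrected radial barriers and the linear equation on annuli appear in \cite{AB}, where they lead to growth and Schauder estimates. The use of the Harnack inequality on spheres around a singularity goes back to Gilbarg and Serrin \cite{GS}, and its use to reduce oscillations to Moser \cite{moser}. Pinchover and Tintarev \cite{PT} proved existence and uniqueness, up to a factor, of the singular solution of minimal growth for $p$-Laplacians with a potential, and our construction follows their scheme. The test functions in the uniqueness proof are those of D\'iaz and Saa \cite{DS}, regularized as by Lindqvist \cite{lind}. Our contribution is to observe that the barriers and the linear Harnack inequality together already give the H\"older estimate.

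\medskip\noindent Section 2 lists the classical results we use and proves existence, and Section 3 proves uniqueness. Section 4, which relies only on those classical results, contains the proof of Theorem \ref{local}. From now on $x_0=0$, $B_r=B_r(0)$ and $A(X)=|X|^{p-2}X$. We write $\Gamma(r)$ for the value of $\Gamma$ on $\partial B_r$, so that $|\Gamma'(r)|=(N\omega_N)^{-\frac1{p-1}}r^{-m-1}$.

\section{Existence of the Green function}
Besides the weak comparison principle for $-\Delta_p$, we use the following facts. In them $V$ is a domain, $K\subset V$ is compact, and the constants in (a)--(c) depend on $N,p,K,V$ and on the quantities indicated.
\begin{itemize}
\item[(a)] A nonnegative weak solution of $-\Delta_pu=\lambda u^{p-1}$ in $V$ satisfies $\sup_Ku\leq C(\lambda)\inf_Ku$, and nonnegative weak subsolutions are locally bounded (\cite{serrin}, \cite[Chapter 7]{PS}).
\item[(b)] Let $a(x)$ be a measurable symmetric matrix with eigenvalues in $[\Lambda^{-1},\Lambda]$. A nonnegative weak solution of $-\operatorname{div}(a\nabla w)=f$ in $V$ satisfies $\sup_Kw\leq C(\Lambda)(\inf_Kw+\|f\|_\infty)$ (\cite{moser}, \cite[Theorems 8.17 and 8.18]{GT}).
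\item[(c)] If $-\Delta_pu=f$ weakly in $V$ and $\|u\|_\infty+\|f\|_\infty\leq L$, then $\|u\|_{C^{1,\tau}(K)}\leq C(L)$ for some $\tau=\tau(L)\in(0,1)$ (\cite{dib,tolk}).
\item[(d)] A positive solution of $-\Delta_pu=\lambda u^{p-1}$ in $B_R\setminus\{0\}$ either has a removable singularity, that is, extends to a weak solution in $W^{1,p}_{\rm loc}(B_R)$, or satisfies $C^{-1}\Gamma\leq u\leq C\Gamma$ near $0$ for some $C>1$ (\cite[Theorem 1]{serrin65}).
\end{itemize}
By (a) and (c), nonnegative solutions of $-\Delta_pu=\lambda u^{p-1}$ in a domain are of class $C^1$, and are either positive or identically zero.

\begin{theorem}\label{existence}
If $1<p\leq N$ and $\lambda<\lambda_1$, then \eqref{green} has a solution.
\end{theorem}
\begin{proof}
Since $\lambda<\lambda_1$, the functional $Q(u)=\int_\Omega(|\nabla u|^p-\lambda|u|^p)$ satisfies $Q(u)\geq c\int_\Omega|\nabla u|^p$ on $W_0^{1,p}(\Omega)$ for some $c>0$. For $n$ large, let $u_n\geq0$ minimize $Q$ among the functions of $W_0^{1,p}(\Omega)$ equal to $1$ in $B_{1/n}$. Then $u_n$ is a nontrivial, hence positive, solution of $-\Delta_pu=\lambda u^{p-1}$ in the domain $\Omega\setminus\overline B_{1/n}$. Fix $x_1\in\Omega\setminus\{0\}$ and set $G_n=u_n/u_n(x_1)$. By (a) and (c), a subsequence converges in $C^1_{\rm loc}(\Omega\setminus\{0\})$ to a positive solution $G$ of the same equation.

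\medskip\noindent Let $\zeta$ be the cut-off function in the boundary condition. Testing with $\zeta G_n$ gives
$$\int_\Omega\Big[\zeta\big(|\nabla G_n|^p-\lambda G_n^p\big)+G_n\langle A(\nabla G_n),\nabla\zeta\rangle\Big]=0.$$
This integrand differs from that of $Q(\zeta G_n)$ only on a fixed compact subset of $\Omega\setminus\{0\}$, where $G_n$ is bounded in $C^1$. Hence $Q(\zeta G_n)\leq C$, and so $\zeta G\in W_0^{1,p}(\Omega)$.

\medskip\noindent If the singularity of $G$ were removable, $G$ would be a solution in $W_0^{1,p}(\Omega)$, and $Q(G)=0$ would force $G=0$. Therefore Theorem \ref{local} applies, and $G/t$ solves \eqref{green}.
\end{proof}

\section{A comparison principle and uniqueness}
Two solutions can be compared in $\Omega$ as soon as they can be compared near the pole.
\begin{proposition}\label{comparison}
Let $u,v$ be positive solutions of $-\Delta_pu=\lambda u^{p-1}$ in $\Omega\setminus\{0\}$ which vanish on $\partial\Omega$. If $u\leq v$ near $0$, then $u\leq v$ in $\Omega\setminus\{0\}$.
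\end{proposition}
\begin{proof}
Testing with $\varphi\min\{u/\epsilon,1\}$, where $0\leq\varphi\in C_0^\infty(\R^N\setminus\{0\})$, and letting $\epsilon\to0$, we see that the extension of $u$ by zero is a subsolution in $\R^N\setminus\{0\}$. By (a), $u$ is bounded outside every neighbourhood of $0$, and so is $v$.

\medskip\noindent Set $u_\epsilon=u+\epsilon$, $v_\epsilon=v+\epsilon$ and $\phi=(u_\epsilon^p-v_\epsilon^p)_+$. The functions $\phi u_\epsilon^{1-p}$ and $\phi v_\epsilon^{1-p}$ vanish near $0$ and belong to $W_0^{1,p}(\Omega)$. Use them in the equations of $u$ and $v$, respectively, and subtract. With $X=\nabla\log u_\epsilon$ and $Y=\nabla\log v_\epsilon$, the result is
$$\int_{\{u>v\}}\big[u_\epsilon^pE(X,Y)+v_\epsilon^pE(Y,X)\big]=\lambda\int_{\{u>v\}}\Big[\Big(\frac u{u_\epsilon}\Big)^{p-1}-\Big(\frac v{v_\epsilon}\Big)^{p-1}\Big]\phi,$$
where $E(X,Y)=|X|^p-|Y|^p-p\langle A(Y),X-Y\rangle$. By strict convexity $E(X,Y)\geq0$, with equality only if $X=Y$. As $\epsilon\to0$ the right-hand side tends to $0$ by dominated convergence, so Fatou's lemma gives $\nabla\log u=\nabla\log v$ in $\{u>v\}$. Thus $(\log\frac uv)_+$ is constant in the connected set $\Omega\setminus\{0\}$, and it vanishes near $0$.
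\end{proof}

\begin{proof}[Proof of Theorems \ref{th0} and \ref{th1}]
Existence is Theorem \ref{existence}. Let $G$ be any solution of \eqref{green}. Because of the Dirac mass, $G$ is positive and its singularity is not removable, so Theorem \ref{local} applies, necessarily with $t=1$. This gives the H\"older continuity of $H=G-\Gamma$ at $0$ when $\lambda=0$ or $N<p^2$. Since $|\nabla\Gamma|^{\bar q}$ is a multiple of $|x|^{-N}$, by \eqref{expansion} the function $|\nabla H|^{\bar q}=O(|x|^{\gamma\bar q-N})$ is integrable near $0$. Away from $0$ we have $\nabla H\in L^p$, and $\bar q\leq p$. Hence $\nabla H\in L^{\bar q}(\Omega)$.

\medskip\noindent If $\tilde G$ is another solution, then $\tilde G/G\to1$ at $0$ by \eqref{expansion}. Proposition \ref{comparison} gives $s\tilde G\leq G$ for all $s\in(0,1)$. So $\tilde G\leq G$, and by symmetry $\tilde G=G$.
\end{proof}

\section{Harnack inequality on spheres and H\"older continuity at the pole}
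Set $S=\partial B_1$, $D=B_2\setminus\overline B_{1/2}$ and $D'=B_4\setminus\overline B_{1/4}$. Where two gradients do not vanish together, the difference of the two functions obeys the linear Harnack inequality.
\begin{lemma}\label{harnack}
Let $u,v\in C^1(D)$ satisfy $L^{-1}\leq|\nabla u|+|\nabla v|\leq L$ and $|\Delta_pu-\Delta_pv|\leq\kappa$ in $D$. If $w=c\pm(u-v)\geq0$ in $D$ for some $c\in\R$, then
$$\max_Sw\leq C_1\big(\min_Sw+\kappa\big),\qquad C_1=C_1(N,p,L)>1.$$
\end{lemma}
\begin{proof}
We have $A(\nabla u)-A(\nabla v)=a\nabla(u-v)$, where $a=\int_0^1A'(X_s)\,ds$ and $X_s=s\nabla u+(1-s)\nabla v$. The Jacobian matrix $A'(X)$ is symmetric, with eigenvalues $|X|^{p-2}$ and $(p-1)|X|^{p-2}$. Setting $\rho=|\nabla u|+|\nabla v|$ and $s_0=|\nabla v|/\rho\in[0,1]$, the triangle inequality gives $\rho|s-s_0|\leq|X_s|\leq\rho$. As $p-2>-1$, the eigenvalues of $a$ lie between two positive constants depending only on $p$ and $L$. Since $|\operatorname{div}(a\nabla w)|\leq\kappa$ and $D$ is connected, (b) applies.
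\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1: the coefficient $t$.} By (d), $t=\limsup_{x\to0}G/\Gamma$ is positive and finite. Dividing $G$ by $t$, we may assume $t=1$. Choose $x_j\to0$ with $G(x_j)/\Gamma(x_j)\to1$, and set $r_j=|x_j|$. The functions $U_j(y)=G(r_jy)/\Gamma(r_j)$ solve $-\Delta_pU_j=\lambda r_j^pU_j^{p-1}$ and satisfy $0<U_j\leq|y|^{-m}+o(1)$ uniformly in $D'$. By (c), a subsequence converges in $C^1(\overline D)$ to a $p$-harmonic function $U\leq|y|^{-m}$, with equality at some point of $S$. Then $U=1$ on $S$: apply Lemma \ref{harnack} to $|y|^{-m}-U$ if $p<N$, and (a) to $1-U$ if $p=N$. Along this subsequence,
\begin{equation}\label{spheres}
\max_{\partial B_{r_j}}\Big|\frac G\Gamma-1\Big|\to0.
\end{equation}

\medskip\noindent\emph{Step 2: barriers.} By (d), $G^{p-1}=O(|x|^{\sigma-N})$ for all $\sigma<p$. Note that $m<p$ if and only if $N<p^2$. Fix $\sigma=m+1$ if $\lambda=0$, $\sigma\in(m,p)$ if $\lambda\neq0$ and $N<p^2$, and $\sigma\in(0,p)$ otherwise. Then $\beta=\sigma-m$ is positive in the first two cases and negative in the third. In all cases there are $k>0$ and a small $R\leq1$ such that $kR^\sigma\leq\frac14$ and
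\begin{equation}\label{rhs}
|\Delta_pG|=|\lambda|G^{p-1}\leq\frac{k\sigma}{N\omega_N}|x|^{\sigma-N}\qquad\text{in }\overline B_R\setminus\{0\}.
\end{equation}
For $0<|x|\leq r\leq R$ and $0<\epsilon<\frac14$ define
\begin{equation}\label{barrier}
\Phi_\pm(x)=\int_{|x|}^r|\Gamma'(s)|\,\big[1\pm(\epsilon+ks^\sigma)\big]^{\frac1{p-1}}ds.
\end{equation}
A decreasing function $\Phi$ of $s=|x|$ satisfies $-\Delta_p\Phi=s^{1-N}(s^{N-1}|\Phi'|^{p-1})'$. Hence
$$-\Delta_p\Phi_\pm=\pm\frac{k\sigma}{N\omega_N}|x|^{\sigma-N},\qquad\lim_{x\to0}\frac{\Phi_\pm}\Gamma=(1\pm\epsilon)^{\frac1{p-1}}.$$
The inequalities
$$\min_{\partial B_r}G+\Phi_-\leq G\leq\max_{\partial B_r}G+\Phi_+$$
hold on $\partial B_r$, and by \eqref{spheres} also on $\partial B_{r_j}$ for $j$ large. By \eqref{rhs} and the comparison principle they hold between the two spheres. Let $j\to\infty$ and then $\epsilon\to0$. Since $[1\pm ks^\sigma]^{\frac1{p-1}}=1+O(s^\sigma)$ and $|\Gamma'(s)|s^\sigma=O(s^{\beta-1})$, we obtain for $H=G-\Gamma$
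\begin{equation}\label{maxprinc}
\min_{\partial B_r}H-C\int_{|x|}^rs^{\beta-1}ds\leq H(x)\leq\max_{\partial B_r}H+C\int_{|x|}^rs^{\beta-1}ds,\qquad0<|x|\leq r\leq R.
\end{equation}
Here and below $C$ is independent of $x$ and $r$. The choice $r=R$ gives $|H|\leq C(1+|x|^\beta)$, and in particular $H=o(\Gamma)$.

\medskip\noindent\emph{Step 3: scaling.} For $0<r\leq\frac R4$ set $h_r(y)=r^mH(ry)$. The function $\Gamma+h_r$ differs from $r^mG(ry)$ by a constant, so $-\Delta_p(\Gamma+h_r)=\lambda r^NG(ry)^{p-1}$. By Step 2,
\begin{equation}\label{scaled}
|h_r|\leq C(r^m+r^\sigma),\qquad|\Delta_p(\Gamma+h_r)|\leq Cr^\sigma\qquad\text{in }D'.
\end{equation}
Applying (c) to $\Gamma+h_r$, we get
\begin{equation}\label{c1}
\|h_r\|_{C^{1,\tau}(\overline D)}\leq C.
\end{equation}

\medskip\noindent\emph{Step 4: H\"older continuity.} Assume $\lambda=0$ or $N<p^2$, so that $\beta>0$ and $H$ is bounded near $0$. Let $M(r)$ and $\mu(r)$ be the supremum and infimum of $H$ in $\overline B_r\setminus\{0\}$, and let $\omega=M-\mu$. Let $M_*(r)$ and $\mu_*(r)$ be the maximum and minimum of $H$ on $\partial B_r$. By \eqref{scaled} and \eqref{c1}, Lemma \ref{harnack} applies to $u=\Gamma+h_r$ and $v=\Gamma$, with $\kappa=Cr^\sigma$ and with $L$ independent of $r$. Use it for the nonnegative functions $r^mM(2r)-h_r$ and $h_r-r^m\mu(2r)$, and divide by $r^m$:
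\begin{align*}
M(2r)-\mu_*(r)&\leq C_1\big[M(2r)-M_*(r)\big]+Cr^\beta,\\
M_*(r)-\mu(2r)&\leq C_1\big[\mu_*(r)-\mu(2r)\big]+Cr^\beta.
\end{align*}
Adding, we find $M_*(r)-\mu_*(r)\leq\theta\,\omega(2r)+Cr^\beta$ with $\theta=\frac{C_1-1}{C_1+1}<1$. On the other hand, \eqref{maxprinc} gives $\omega(r)\leq M_*(r)-\mu_*(r)+Cr^\beta$. Therefore
$$\omega(r)\leq\theta\,\omega(2r)+Cr^\beta,\qquad0<r\leq\tfrac R4.$$
Choose $0<\alpha<\min\{1,\beta\}$ with $2^\alpha\theta<1$. The function $\psi(r)=r^{-\alpha}\omega(r)$ is bounded in $[\frac R4,\frac R2]$ and satisfies $\psi(r)\leq2^\alpha\theta\,\psi(2r)+C$, so it is bounded in $(0,\frac R2]$. Thus $H$ has a limit $H(0)$ at $0$, and $|H(x)-H(0)|\leq C|x|^\alpha$.

\medskip\noindent\emph{Step 5: the gradient and the mass.} In every case the oscillation of $h_r$ in $D$ is at most $Cr^\nu$ for some $\nu>0$. This follows from \eqref{scaled} if $p<N$, and from Step 4 if $p=N$. By \eqref{c1} and Taylor's formula, $|\nabla h_r|\leq C(r^\nu\ell^{-1}+\ell^\tau)$ on $S$ for all $0<\ell<\frac12$. Taking $\ell=r^{\nu/2}$ with $r$ small, and recalling that $\nabla h_r(y)=r^{m+1}\nabla H(ry)$, we obtain \eqref{expansion} with $\gamma=\nu\tau/2$.

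\medskip\noindent In particular $G^{p-1}$ and $|\nabla G|^{p-1}$ are integrable near $0$, and
$$A(\nabla G)=-\frac x{N\omega_N|x|^N}+o(|x|^{1-N}).$$
Let $\varphi\in C_0^\infty(B_R)$ and $\eta_\epsilon(x)=\eta(|x|/\epsilon)$, where $\eta$ is smooth, vanishes near $0$ and equals $1$ in $[1,\infty)$. Testing with $\eta_\epsilon\varphi$ gives
$$\int\eta_\epsilon\big[\langle A(\nabla G),\nabla\varphi\rangle-\lambda G^{p-1}\varphi\big]=-\int\varphi\langle A(\nabla G),\nabla\eta_\epsilon\rangle\to\varphi(0)\qquad\text{as }\epsilon\to0.$$
Hence $-\Delta_pG-\lambda G^{p-1}=\delta_0$ in $B_R$. Multiplying $G$ by $t$ again, we have the theorem.
\end{proof}

\begin{remark}\label{sharp}
\rm If $\lambda\neq0$ and $N\geq p^2$, then $H_\lambda$ is unbounded. Indeed, in this case $p\leq m$, and $|x|^{N-p}G_\lambda^{p-1}$ has a positive limit at $0$. If $\lambda>0$, replace the bracket in \eqref{barrier} by $1-\epsilon+k's^p$. For $k'>0$ and $r$ small this is still a lower barrier, and Step 2 gives
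$$H_\lambda(x)\geq-C+c\int_{|x|}^rs^{p-m-1}ds\to+\infty\qquad\text{as }x\to0,$$
with $c>0$. If $\lambda<0$, the bracket $1+\epsilon-k's^p$ yields an upper barrier, and $H_\lambda\to-\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} V. Agostiniani, S. Borghini, \emph{Estimates for the $p$-Green function near the pole}, preprint (2026), arXiv:2607.27071.

\bibitem{AE} S. Angeloni, P. Esposito, \emph{The Green function for $p$-Laplace operators}, arXiv:2203.01206 (2022).

\bibitem{DS} J.I. D\'iaz, J.E. Saa, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987), 521--524.

\bibitem{dib} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. {\bf 7} (1983), 827--850.

\bibitem{Gar} N. Garofalo, \emph{Uniqueness of the fundamental solution for quasilinear equations of $p$-Laplacian type on Carnot groups}, preprint (2026), arXiv:2612.06665.

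\bibitem{GS} D. Gilbarg, J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. {\bf 4} (1955/56), 309--340.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KV} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. {\bf 275} (1986), 599--615.

\bibitem{lind} P. Lindqvist, \emph{On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. {\bf 109} (1990), 157--164.

\bibitem{moser} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. {\bf 14} (1961), 577--591.

\bibitem{PT} Y. Pinchover, K. Tintarev, \emph{Ground state alternative for $p$-Laplacian with potential term}, Calc. Var. Partial Differential Equations {\bf 28} (2007), 179--201.

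\bibitem{PS} P. Pucci, J. Serrin, \emph{The maximum principle}, Birkh\"auser, Basel, 2007.

\bibitem{serrin} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. {\bf 111} (1964), 247--302.

\bibitem{serrin65} J. Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. {\bf 113} (1965), 219--240.

\bibitem{tolk} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984), 126--150.

\end{thebibliography}

\end{document}
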